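\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={138mm,210mm},centering]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Ker{\operatorname{Ker}}
\def\Ext{\operatorname{Ext}}
\def\sign{\operatorname{sign}}
\def\rank{\operatorname{rank}}

\begin{document}

\title{Finite covers and links with identical Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha, Friedl and Powell proved that a link whose Alexander polynomial is
not one shares its Alexander invariants with infinitely many mutually
non-concordant links. We give an elementary proof of the full form of
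their theorem. One argument handles all links, and the obstruction is
the ordinary signature of a finite cover.
\end{abstract}

\maketitle

\section{Introduction}

A knot with Alexander polynomial one is topologically slice, by
M.~Freedman \cite[11.7B]{FQ}, and a 2-component link with Alexander
polynomial one is topologically concordant to the Hopf link, by
J.~Davis~\cite{Davis}. No other Alexander polynomial determines a
concordance class. For knots this is due to T.~Kim~\cite{Kim},
following C.~Livingston~\cite{Liv}. For links it is due to J.~C.~Cha,
S.~Friedl and M.~Powell~\cite{CFP}. The purpose of this note is to give
a simpler proof of their theorem.

\begin{maintheorem}[\cite{CFP,Kim}]\label{thm:A}
A link $L$ with $\Delta_L\ne1$ belongs to an infinite family of links
with a common Alexander polynomial, no two of which are topologically
concordant.
\end{maintheorem}

Here $\Delta_L(x_1,\dots,x_m)$ is the multivariable polynomial of the
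$m$-component link $L$, and $\Delta_L\ne1$ means that it is not a unit
of $\Z[\Z^m]$. For $m\ge3$ this always holds, since
$\Delta_L(1,\dots,1)=0$ by~\cite{Torres}.

The full statement concerns the exterior $E_L$, whose boundary tori we
parametrize by meridians and zero-framed longitudes. It involves
2-solvable cobordism, a weakening of homology cobordism recalled in
Definition~\ref{def:solv}.

\begin{maintheorem}[{\cite[main theorem]{CFP}}]\label{thm:B}
Let $L$ be an $m$-component link, with $\Delta_L\ne1$ if $m\le2$. There
are links $L=L_0,L_1,L_2,\dots$ with the following properties.
\begin{enumerate}
\item[$(1)$] For every $i$ there is a map $f\colon E_{L_i}\to E_L$ which
is the identity on the parametrized boundary and induces an isomorphism
on $H_*(-;\Z[\Z^m])$.
\item[$(1')$] All the $L_i$ have the same Alexander polynomial, Alexander
ideals, Blanchfield form and Milnor $\overline\mu$-invariants. They also
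have the same Orr invariant $\theta_\omega$ and Levine invariant
$\theta$, when these are defined.
\item[$(2)$] If $i\ne j$, there is no 2-solvable cobordism between
$E_{L_i}$ and $E_{L_j}$.
\item[$(2')$] If $i\ne j$, there is no concordance, no height 4 grope
concordance and no height 4 Whitney tower concordance between $L_i$
and~$L_j$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{CFP} has two cases. Links with a nonabelian nilpotent
quotient are treated with Dwyer's theorem, and the remaining links with
nondegeneracy and self-annihilation theorems for the Blanchfield form.
Both cases then rely on $L^2$-theory, through the Amenable Signature
Theorem \cite{ChaW,ChaOrr} and the Cheeger--Gromov bound~\cite{ChG}.

We use none of these results. Instead we work with the mod $p$ homology
of one infinite cyclic cover, chosen so that every meridian maps to a
power of~$p$. Since $t^{p^a}-1=(t-1)^{p^a}$ modulo $p$, the homology of
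the boundary tori is then killed by a power of $t-1$, whereas $t-1$ is
invertible on the relative first homology of a cobordism. With this
choice, one short duality argument replaces both cases
(Lemma~\ref{lem:survive}). The metabelian group that arises is an
extension of $\Z$ by an $\F_p$-vector space. For such a group, the
Amenable Signature Theorem can be replaced by a count of Betti numbers
in finite covers, and the Cheeger--Gromov bound by the vanishing of
rational~$H_3$ (Section~\ref{sec:sig}).

Several ingredients come from earlier work. The examples, obtained by
tying rapidly growing sums of trefoils along a generating set of curves,
are those of Kim~\cite{Kim} and \cite[Section~4]{CFP}. Playing such
knots against a universal bound goes back to Cochran and
Teichner~\cite{CT}. The use of $p$-group covers of cyclic covers is due
to Casson and Gordon~\cite{CG86}, and Cha~\cite{ChaA} used mod $p$
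Alexander modules together with $L^2$-signatures.
Lemma~\ref{lem:survive} is a variant of the usual metabolizer argument
(compare \cite[Theorem~4.4]{COT}). Signatures of finite covers were
related to $L^2$-signatures by L\"uck and Schick~\cite{LS} and, for
metabelian knot invariants, by Friedl~\cite{Fr}. Bounding many signature
defects by the cells of a single null-bordism is the method
of~\cite{ChaB}.

\subsubsection*{Conventions}
Manifolds are compact, oriented and topological, and concordances are
locally flat. Homology is integral unless coefficients are shown. The
cover associated with a homomorphism to a finite group $G$ has $|G|$
sheets and may be disconnected.

\section{Reduction of Theorem~\ref{thm:B} to (1) and (2)}\label{sec:red}

The primed statements follow from the unprimed ones, as in
\cite[Section~2]{CFP}. We include the reasons, together with the
definition that we need. Theorem~\ref{thm:A} is contained in $(1')$
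and~$(2')$.

\subsection*{Invariants preserved by a homology equivalence}

A map $f$ as in (1) is an integral homology equivalence of degree one.
It induces an isomorphism of the modules $H_1(-,*;\Z[\Z^m])$, which
determine the Alexander ideals and polynomial. It commutes with
Poincar\'e duality, so it preserves the Blanchfield form. By Stallings'
theorem~\cite{St} it induces isomorphisms on all lower central quotients
of the link groups. These respect meridians and longitudes, so the
$\overline\mu$-invariants agree.

The invariants of Orr~\cite{Orr} and Levine~\cite{Lev} are images of the
fundamental class of $S^3$, or of the zero-surgery manifold. The maps
used are determined by the meridians and by the homomorphism from the
link group to its nilpotent completion or algebraic closure. Now $f_*$
is a surjection of finitely presented groups which is bijective on $H_1$
and onto on $H_2$, so it induces isomorphisms of completions and of
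closures \cite{St,Lev}. Also $f$ extends by the identity to degree one
maps of $S^3$ and of the zero-surgery manifolds. Hence these invariants
agree too, and (1) implies~$(1')$.

\subsection*{Solvable cobordism}

\begin{definition}[{\cite[Section~2.3]{ChaW}}]\label{def:solv}
Let $M$ and $M'$ be exteriors of $m$-component links. Let $W$ be a
4-manifold with $\partial W=M\cup_\partial-M'$, and let $\pi=\pi_1(W)$.
Then $W$ is a \emph{2-solvable cobordism} if the inclusions induce
$H_1(M)\cong H_1(W)\cong H_1(M')$ and there are classes
\[
\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(W;\Z[\pi/\pi^{(2)}]),
\qquad 2r=\rank H_2(W,M),
\]
whose equivariant intersections are $\lambda(\ell_i,\ell_j)=0$ and
$\lambda(\ell_i,d_j)=\delta_{ij}$. Here $\pi^{(2)}$ is the second
derived subgroup.
\end{definition}

The relation is symmetric in $M$ and $M'$. A concordance exterior is an
example with $r=0$. By \cite[Section~2]{ChaW}, height 4 grope concordant
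links are height 4 Whitney tower concordant, and the exteriors of
height 4 Whitney tower concordant links are 2-solvably cobordant. Thus
(2) implies~$(2')$.

\section{Links with a nonabelian mod $p$ quotient}\label{sec:modp}

In this section we state the result that we will actually prove, and we
carry out the homological part of its proof.

Let $p$ be a prime and let $R=\F_p[t^{\pm1}]$, a principal ideal domain.
For a connected space $X$ with an epimorphism
$\varphi\colon\pi_1(X)\to\Z$, the module $H_*(X;R)$ is the mod $p$
homology of the infinite cyclic cover. Let $\Gamma(X)$ be the quotient
of $\pi_1(X)$ by the kernel of the surjection
$\Ker\varphi\to H_1(X;R)$. Then
\[
\Gamma(X)\cong H_1(X;R)\rtimes\Z,\qquad
[\Gamma(X),\Gamma(X)]=(t-1)H_1(X;R).
\]
If $(X_n,A_n)$ is the $n$-fold cyclic cover of a pair $(X,A)$, the
coefficient sequence $0\to R\to R\to R/(t^n-1)\to0$ gives an exact
sequence
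\begin{equation}\label{eq:wang}
0\to \frac{H_i(X,A;R)}{(t^n-1)}\to H_i(X_n,A_n;\F_p)\to
\Ker\bigl(t^n-1\mid H_{i-1}(X,A;R)\bigr)\to0 .
\end{equation}
For a link exterior, we call the epimorphism $\varphi$
\emph{$p$-admissible} if it sends each meridian $\mu_i$ to one of
$1,p,p^2,\dots$.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma(E_L)$ is nonabelian for some prime $p$ and some
$p$-admissible~$\varphi$. Then there are links $L=L_0,L_1,\dots$
satisfying \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:B}.
\end{theorem}

The next lemma shows that this implies Theorem~\ref{thm:B}.

\begin{lemma}\label{lem:choice}
If $\Delta_L\ne1$, then $\Gamma(E_L)$ is nonabelian for some prime $p$
and some $p$-admissible~$\varphi$.
\end{lemma}

\begin{proof}
Choose $p$ so that the reduction $\overline\Delta$ of $\Delta_L$ modulo
$p$ is zero or has at least two terms. If $\Delta_L$ has exactly one
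term, take $p$ dividing its coefficient; otherwise take $p$ large. If
$\overline\Delta\ne0$, number the components so that $x_m$ occurs in
$\overline\Delta$ with two different exponents. Put
$\varphi(\mu_i)=q^{i-1}$, where $q$ is a power of~$p$.

Take a Wirtinger presentation with one redundant relator omitted, and
delete the column of $\mu_1$ from its Alexander matrix. By Fox's
classical formula (see~\cite{Torres}), the resulting square matrix has
determinant $(x_1-1)\Delta_L$ if $m\ge2$, and $\Delta_L$ if $m=1$, up to
a unit. Over $R$ this matrix presents $H_1(E_L,\mu_1;R)$. This module is
$H_1(E_L;R)$, because the preimage of $\mu_1$ in the cover is a line.
Therefore
\[
\dim_{\F_p}H_1(E_L;R)\ \ge\ \operatorname{span}
\overline\Delta(t,t^q,\dots,t^{q^{m-1}}),
\]
where the span is the highest exponent minus the lowest, and the span of
zero is~$\infty$.

If $m=1$, the span is positive. If $m\ge2$ and $\overline\Delta\ne0$,
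then for large $q$ distinct terms of $\overline\Delta$ acquire distinct
exponents, and the span tends to infinity with~$q$. So we can always
arrange that $\dim H_1(E_L;R)>m-1$. But $H_1(E_L;R)/(t-1)$ has dimension
$m-1$, by \eqref{eq:wang} with $i=n=1$. Hence $(t-1)H_1(E_L;R)\ne0$.
\end{proof}

Now let $W$ be a 2-solvable cobordism between link exteriors $M$ and
$M'$, and extend a $p$-admissible $\varphi$ from $M$ to $W$ using
$H_1(M)\cong H_1(W)$. The groups $H_i(W,M)$ and $H_i(W,M')$ vanish for
$i\le1$, so $H_2(W,M)\cong H^2(W,M')$ is free of rank~$2r$. Apply
\eqref{eq:wang} with $n=1$. A finitely generated $R$-module on which
$t-1$ is onto is finite, so we obtain:
\begin{enumerate}
\item[(a)] $H_1(W,M;R)$ and $H_1(W,M';R)$ are finite, and $t-1$ acts
bijectively on them;
\item[(b)] $H_2(W,M;R)$ has rank at most~$2r$.
\end{enumerate}

\begin{lemma}\label{lem:survive}
If $\Gamma(M)$ is nonabelian, then so is the image of $\pi_1(M)$ in
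$\Gamma(W)$.
\end{lemma}

\begin{proof}
All coefficients are in~$R$. Suppose that the image is abelian, that is,
$\iota\colon H_1(M)\to H_1(W)$ vanishes on $(t-1)H_1(M)$. We show that
$\iota$ is injective. Then $(t-1)H_1(M)=0$, so $\Gamma(M)$ is abelian.

The $i$th boundary torus contributes to $H_0(\partial M)$ a summand
killed by $t^{\varphi(\mu_i)}-1=(t-1)^{\varphi(\mu_i)}$. In view of the
exact sequence
\[
H_1(M)\to H_1(M,\partial M)\to H_0(\partial M)
\]
and the assumption on $\iota$, a power of $t-1$ therefore kills the
image of
\[
H_1(M,\partial M)=H_1(\partial W,M')\longrightarrow H_1(W,M').
\]
By (a) this image is zero. Since $H_0(\partial W,M')=0$, the map
$H_1(W,M')\to H_1(W,\partial W)$ is an isomorphism.

By the universal coefficient theorem, the torsion submodule of $H^2$ is
naturally $\Ext_R(H_1,R)$. So $H^2(W,\partial W)\to H^2(W,M')$ is an
isomorphism on torsion submodules. By Poincar\'e duality the same is
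true of
\[
h\colon H_2(W)\longrightarrow H_2(W,M).
\]
Intersection with the $\ell_i$ and $d_i$ defines a map
$\beta\colon H_2(W,M)\to R^{2r}$. The composite $\beta h$ is onto,
because these classes have the invertible intersection matrix
$\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. By (b),
$\Ker\beta$ is torsion, so it lies in the image of~$h$. Thus $h$ is
onto, and $\iota$ is injective by the exact sequence of $(W,M)$.
\end{proof}

\section{Signature defects of finite covers}\label{sec:sig}

Here we prove three facts about the classical signature defect: a
satellite formula, a bound, and an asymptotic vanishing result.

Let $X$ be a 4-manifold with a homomorphism from $\pi_1(X)$ to a finite
group $G$, and let $\widetilde X$ be the associated cover. Put
\[
\delta(X)=\frac{\sign\widetilde X}{|G|}-\sign X .
\]
If $X$ is closed then $\delta(X)=0$, since the signature of closed
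topological 4-manifolds is multiplicative under finite covers
\cite[Theorem~13.1]{FNOP}. Let $Y$ be a closed 3-manifold with
$\psi\colon\pi_1(Y)\to G$. The bordism group $\Omega_3(BG)=H_3(G)$ is
finite, so for some $c\ge1$ the union of $c$ copies of $Y$ bounds a
4-manifold $X$ over~$G$. Define $\rho(Y,\psi)=\delta(X)/c$. By Novikov
additivity this is independent of the choices. It is additive under
disjoint union, odd under orientation reversal, zero for trivial $\psi$,
and unchanged when $G$ is enlarged.

Let $M_J$ be the zero-surgery on a knot $J$, with an epimorphism of its
fundamental group onto~$\Z/p$. By \cite[Lemma~3.1]{CG78},
\[
\rho(M_J,\Z/p)=\pm\frac1p\sum_{j=1}^{p-1}
\sigma_J\bigl(e^{2\pi\sqrt{-1}\,j/p}\bigr),
\]
where $\sigma_J$ is the Levine--Tristram signature and the sign depends
only on conventions. For the trefoil, $\sigma_J(\omega)$ never changes
sign and is nonzero when $\operatorname{Re}\omega<\frac12$. So if $J_k$
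is the connected sum of $k$ right-handed trefoils, then
\begin{equation}\label{eq:tref}
\rho(M_{J_k},\Z/p)=ks,\qquad\text{where $s\ne0$ depends only on $p$.}
\end{equation}

\subsection*{A satellite formula}

Let $\alpha$ be a framed simple closed curve in a 3-manifold~$Y$.
\emph{Tying $J$ along $\alpha$} means replacing a tubular neighborhood
$\nu(\alpha)$ by $E_J$, with the meridian of $J$ glued to the longitude
of $\alpha$ and the longitude of $J$ glued to the meridian of~$\alpha$.
Call the result~$Y'$. The standard homology equivalence
$E_J\to\nu(\alpha)$ rel boundary extends by the identity to a map
$f\colon Y'\to Y$. By van Kampen's theorem, $f_*$ is the quotient map
that kills the commutator subgroup of~$\pi_1(E_J)$.

The following formula is well known; see \cite{Lith}. The proof is that
of \cite[Lemma~2.3]{CHL}.

\begin{lemma}\label{lem:sat}
Suppose that $Y$ is closed. Then $\rho(Y',\psi f_*)-\rho(Y,\psi)$ is
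zero if $\psi(\alpha)=1$, and is $\rho(M_J,\Z/p)$ if $\psi(\alpha)$ has
order~$p$.
\end{lemma}

\begin{proof}
Glue $Y\times[0,1]$ to $M_J\times[0,1]$ by identifying
$\nu(\alpha)\times1$ with the surgery solid torus in $M_J\times1$. The
result $V$ has boundary $Y'\sqcup-Y\sqcup-M_J$. Extend $\psi$ over $V$
by sending the generator of $H_1(M_J)$ to~$\psi(\alpha)$.

Each component of $\widetilde M_J$ contains exactly one component of the
preimage of the solid torus, and its core has infinite order in
$H_1(\widetilde M_J)$. By the Mayer--Vietoris sequence,
$H_2(\widetilde V;\Q)$ is generated by the images of $\widetilde Y$ and
$\widetilde M_J$, which lie in the boundary. Hence
$\sign\widetilde V=0$, and likewise $\sign V=0$. So $\rho$ vanishes
on~$\partial V$.
\end{proof}

\subsection*{A bound for the double of the exterior}

\begin{lemma}\label{lem:bound}
Let $Y=E_L\cup_\partial-E_L$, and let $\varphi$ be $p$-admissible. There
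is a constant $C$ such that $|\rho(Y,\psi)|\le C$ for every composite
\[
\psi\colon\pi_1(Y)\xrightarrow{\ \theta\ }B\rtimes\Z\longrightarrow G
\]
in which $B$ is an $R$-module, $G$ is finite, and the projection
$\varphi'$ of $\theta$ to $\Z$ restricts to $\varphi$ on both copies
of~$E_L$.
\end{lemma}

\begin{proof}
By the Mayer--Vietoris sequence, $\varphi'\in H^1(Y)$ is determined up
to adding multiples of the classes $\tau_i$ dual to the tori of
$\partial E_L$. The Dehn twist along the $i$th torus in the direction of
$\mu_i$ is an orientation preserving homeomorphism of $Y$, so it does
not affect~$\rho$. It changes $\varphi'$ by $\pm\varphi(\mu_i)\tau_i$,
and $\varphi(\mu_i)\ne0$. Thus only finitely many $\varphi'$ need to be
considered, and we may fix one.

Now $\theta$ factors through the fixed group $\Gamma(Y)$ defined
by~$\varphi'$. Its normal subgroup $H_1(Y;R)$ is a direct limit of
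finite groups, so $H_3(\Gamma(Y);\Q)=H_3(\Z;\Q)=0$. Hence some positive
number of copies of $Y$ bounds a smooth 4-manifold $X$ over~$\Gamma(Y)$.
This one manifold computes $\rho(Y,\psi)$ for every~$\psi$. If $X$ has a
cell structure with $e$ two-cells, then $|\sign X|\le e$ and
$|\sign\widetilde X|\le e|G|$. So $|\rho(Y,\psi)|\le2e$.
\end{proof}

\subsection*{Asymptotic vanishing}

Let $W$, $M$ and $\varphi$ be as in Section~\ref{sec:modp}, and let $F$
be a finite quotient module of $H_1(W;R)$. For each multiple $n$ of the
order of $t$ on $F$, there is an epimorphism
\[
\psi_n\colon\pi_1(W)\to\Gamma(W)\to G_n:=F\rtimes\Z/n .
\]

\begin{lemma}\label{lem:vanish}
As $n\to\infty$ through these multiples, $\rho(\partial W,\psi_n)\to0$.
\end{lemma}

\begin{proof}
By (a), (b) and \eqref{eq:wang}, there is a constant $\kappa$,
independent of $n$, with
\[
\dim H_2(W_n,M_n;\F_p)\le2rn+\kappa .
\]
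The $G_n$-cover $\widetilde W$ is an $F$-cover of~$W_n$. Since $F$ is a
$p$-group, the module $\F_p[F]$ has a filtration with $|F|$ quotients,
each the trivial module~$\F_p$. The long exact coefficient sequences
give
\[
\dim H_2(\widetilde W,\widetilde M;\Q)
\le\dim H_2(\widetilde W,\widetilde M;\F_p)
\le|F|(2rn+\kappa)=2r|G_n|+\kappa|F| .
\]
This also bounds the rank of the intersection form of $\widetilde W$,
since the image of $H_2(\widetilde M)$ lies in its radical.

As $G_n$ is metabelian, the $\ell_i$ and $d_i$ define classes in
$H_2(\widetilde W)$. Their translates under $G_n$ have intersection
matrix $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$, of
size $2r|G_n|$. So they span an orthogonal summand of signature zero,
and the form on its complement has rank at most $\kappa|F|$. Hence
$|\sign\widetilde W|\le\kappa|F|$. In $W$ itself the form has rank at
most $2r$, so the same reasoning gives $\sign W=0$. Therefore
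$|\rho(\partial W,\psi_n)|\le\kappa/n$.
\end{proof}

\section{Satellite construction and the proof of Theorem~\ref{thm:main}}

It remains to construct the links and combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $E=E_L$. The commutator subgroup of $\pi_1(E)$ is normally
generated by finitely many elements. Represent them by disjoint curves
$\alpha_1,\dots,\alpha_N$ in~$E$. After changing crossings among these
curves, we may assume that they form a trivial link in~$S^3$. Give them
the zero framing and tie $J_k$ along each of them. This turns $S^3$ into
$S^3$, and $L$ into a link $L(k)$, with $L(0)=L$.

The map $f\colon E_{L(k)}\to E$ is the identity on the boundary. Each
$\alpha_i$ is null-homologous, so the $\Z^m$-covers are trivial over
$\nu(\alpha_i)$ and over the copies of $E_{J_k}$. By the
Mayer--Vietoris sequence, $f$ is an isomorphism on homology with
coefficients in $\Z$ and in $\Z[\Z^m]$. In particular it respects the
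zero framings. So every $L(k)$ satisfies~(1). Moreover $\varphi f_*$ is
$p$-admissible, and $\Gamma(E_{L(k)})$ is nonabelian because it maps
onto~$\Gamma(E)$.

Let $s$ and $C$ be the constants of \eqref{eq:tref} and
Lemma~\ref{lem:bound}. We claim that if $W$ is a 2-solvable cobordism
between $M=E_{L(k)}$ and $M'=E_{L(l)}$, then
\begin{equation}\label{eq:final}
k-Nl\le C/|s| .
\end{equation}

The manifold $\partial W$ is obtained from $Y=E\cup_\partial-E$ by tying
knots along $2N$ curves. The group of each inserted knot exterior lies
in $\Ker\varphi$, so it maps into the abelian subgroup $H_1(W;R)$
of~$\Gamma(W)$. Hence $\pi_1(\partial W)\to\Gamma(W)$ factors through a
homomorphism
\[
\theta\colon\pi_1(Y)\longrightarrow\Gamma(W)=H_1(W;R)\rtimes\Z .
\]
Its projection to $\Z$ agrees with $\varphi$ on the meridians, hence on
both copies of~$E$.

By Lemma~\ref{lem:survive}, the first copy of $\pi_1(E)$ has nonabelian
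image under~$\theta$. So some $\alpha_i$ in that copy maps to a nonzero
element of $H_1(W;R)$. This module is a finite direct sum of finite
modules and copies of $R$, so the element remains nonzero in some finite
quotient module~$F$. For this $F$, let $\psi_n$ be as in
Lemma~\ref{lem:vanish}, and let $\theta_n\colon\pi_1(Y)\to G_n$ be
induced by~$\theta$.

Each of the $2N$ curves maps into $F$, and so has order $1$ or $p$
in~$G_n$. Let $a$ and $b$ be the numbers of curves of order $p$ in the
first and second copies of~$E$. Then $a\ge1$ and $b\le N$. By
Lemma~\ref{lem:sat} and~\eqref{eq:tref},
\[
\rho(\partial W,\psi_n)=\rho(Y,\theta_n)+(ak-bl)s .
\]
Lemma~\ref{lem:bound} now gives
\[
(k-Nl)|s|\le(ak-bl)|s|\le C+|\rho(\partial W,\psi_n)| .
\]
Letting $n\to\infty$ and applying Lemma~\ref{lem:vanish}, we
obtain~\eqref{eq:final}.

Finally, choose integers $k_0=0$ and $k_{i+1}>Nk_i+C/|s|$, and put
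$L_i=L(k_i)$. For $i>j$, the pair $(k,l)=(k_i,k_j)$
violates~\eqref{eq:final}. So $E_{L_i}$ and $E_{L_j}$ are not 2-solvably
cobordant, which proves~(2).
\end{proof}

Together with Lemma~\ref{lem:choice} and Section~\ref{sec:red}, this
proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\end{document}
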